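# Right handed neutrinos from flavor changing $Z'$ production: reaching the seesaw line at FASER2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the anomaly-free $U(1)_X$ extension of the Standard Model in which the right handed neutrinos (RHNs) have charges $(-4,-4,5)$ and obtain Dirac masses from a second Higgs doublet. Its FASER2 reach has been estimated using light meson decay and proton bremsstrahlung, with a best value $|V_{\ell N}|^2\sim10^{-8}$ for the light-heavy neutrino mixing. We point out that the second doublet also induces $B\to K^{(*)}Z'$, followed by $Z'\to NN$. For a forward $B$ spectrum calibrated to published cross sections, we derive a closed-form lower bound on this signal that holds for any $Z'$ polarization. With the gauge coupling and mass ratio of the earlier study and $x_H=-1.2$, the reach improves from about $10^{-7}$ to $(1\text{–}5)\times10^{-9}$. Near $x_H=-1.28$, where the $Z'$ almost decouples from charged leptons, it becomes $3\times10^{-11}$ at $M_N\simeq1.9$ GeV, which lies on the seesaw line. The projections are analytic and carry an estimated uncertainty of a factor of two.

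## I. Introduction

The seesaw mechanism [1] relates the small neutrino masses to the mixing of the active neutrinos with heavy singlets. For a singlet of mass $M_N$ it suggests $|V_{\ell N}|^2\simeq m_\nu/M_N$. With $m_\nu=0.05$ eV this "seesaw line" lies at a few times $10^{-11}$ for GeV masses, far below present limits. If the RHNs carry a new gauge charge, they can be pair produced from a $Z'$, and the small mixing then suppresses only their decay [2].

This possibility has been examined for FASER2 by several groups. Ref. [3] considered $Z'$ production in light meson decays and found a reach near $10^{-10}$ in a model where the $Z'$ also speeds up the RHN decay. Ref. [4], which is our starting point, studied the chiral $U(1)_X$ model and its "alternative" version, including proton bremsstrahlung. For $g_X=10^{-4}$ and $M_N=M_{Z'}/3$ it obtained at best $|V_{\ell N}|^2\sim10^{-8}$, and about $10^{-7}$ for $x_H=-1.2$. The same production modes were later applied to the FCC-hh [5].

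Ref. [6] added Drell–Yan production and reported that FASER2 can then reach the seesaw prediction. Its strongest benchmark is a baryonic $Z'$ with coupling $10^{-2}$, for which it quotes $|V_{\ell N}|^2\simeq10^{-11}$ at $M_N\simeq20$ GeV. That benchmark is an effective theory in which the anomaly-cancelling fermions are left out.

In this paper we use $B$ decay as the source of the $Z'$. RHN pairs from $B$ decays have been studied with axion-like [7] and scalar [8] mediators. It is also known that a light vector coupled to a second Higgs doublet has enhanced flavor changing couplings [9, 10], and we take the loop amplitude from Refs. [10, 11]. Our contribution is to apply this channel to the RHNs of the alternative model, to bound the resulting flux analytically, and to find the reach compatible with rare $B$ decays as a function of $x_H$. To our knowledge, this gives the first FASER2 projection that reaches the seesaw line through the $Z'$ of a renormalizable, anomaly-free model.

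Sec. II describes the model and the relevant decay rates. Sec. III derives the number of events. Sec. IV presents the sensitivities and their uncertainties, and Sec. V concludes.

## II. Model

### A. Particle content

The Standard Model (SM) fermions have $U(1)_X$ charge $X=(B-L)+x_HY$. The other fields [4, 12] are listed in Table I. The doublet $H_1$ couples to the charged fermions and $H_2$ couples to $\bar\ell_LN_{1,2}$. The singlets $\Phi_{1,2}$ generate the Majorana masses. As in Ref. [4], $N_3$ is stable and heavier than $M_{Z'}/2$.

**Table I.** Fields other than the SM fermions.

| | $N_{1,2}$ | $N_3$ | $H_1$ | $H_2$ | $\Phi_1$ | $\Phi_2$ | $\Phi_3$ | $S_1$ | $S_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $Y$ | 0 | 0 | $-\frac12$ | $-\frac12$ | 0 | 0 | 0 | 0 | 0 |
| $X$ | $-4$ | 5 | $-\frac{x_H}2$ | $3-\frac{x_H}2$ | 8 | $-10$ | $-3$ | $-2$ | $-4$ |

We denote the vacuum expectation values (VEVs) of $H_1$, $H_2$, $\Phi_i$ and $S_i$ by $vc_\beta$, $vs_\beta$, $v_i$ and $w_i$, each divided by $\sqrt2$, with $v=246$ GeV. We keep $s_\beta^2=\sin^2\beta$ at the level of a few percent.

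The singlets $S_{1,2}$ are our only addition to the field content. Without them there are two physical Nambu–Goldstone bosons [4]. For our values of $\beta$ these would couple to electrons far more strongly than stellar cooling allows [13]. We remove them through

$$
V\supset\mu\,\Phi_3H_1^\dagger H_2+\mu_1\Phi_1\Phi_2S_1^*+\lambda\,\Phi_1\Phi_3^2S_1+\mu_2S_1^2S_2^*+\mu_3\Phi_1S_2^2+{\rm H.c.}\tag{1}
$$

These five terms depend on five independent combinations of the seven neutral phases. Their signs can be chosen so that each term is minimized by real VEVs. The pseudoscalar mass matrix is then positive with rank five, and its two zero modes are absorbed by $Z$ and $Z'$.

We take all new scalars to be heavier than the $B$ meson. The singlets $S_{1,2}$ have no Yukawa couplings and enter below only through the $Z'$ mass. The charged Higgs mass is $M_{H^\pm}^2\simeq|\mu|v_3/(\sqrt2s_\beta c_\beta)$.

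### B. $Z'$ interactions with the fermions

With $g_Z=g/c_W$ and $\bar X=-x_H/2+3s_\beta^2$, the neutral gauge boson mass terms are

$$
\frac{v^2}{2}\Big(\frac{g_Z}{2}Z+g_X\bar XZ'\Big)^2+\frac{g_X^2}{2}\big(64v_1^2+100v_2^2+9v_3^2+4w_1^2+16w_2^2+9v^2s_\beta^2c_\beta^2\big)Z'^2.\tag{2}
$$

For $M_{Z'}\ll M_Z$, the light eigenstate lies along $Z=-2g_X\bar XZ'/g_Z$, where the first bracket vanishes. Its coupling to a fermion is $g_Xq$, with

$$
q=X-2\bar X(T_3-s_W^2Q)=(B-L)+(x_Hc_W^2+6s_\beta^2s_W^2)\,Q-6s_\beta^2T_3.\tag{3}
$$

The mixing angle is small, but its contribution to the coupling is of the same order in $g_X$ as the direct term. We therefore use Eq. (3) in place of the unmixed charges used in Ref. [4].

The vector and axial charges of the charged leptons are

$$
c_V=-1-x_Hc_W^2+6s_\beta^2\big(\tfrac14-s_W^2\big),\qquad c_A=\tfrac32s_\beta^2.\tag{4}
$$

For $s_W^2=0.2229$, $c_V$ vanishes at $x_H\simeq-1.28$. The $Z'$ then nearly decouples from both charged leptons and protons, as for the protophobic boson of Ref. [14].

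Treating $u,d,s,c$ and the leptons as massless, the total width is $g_X^2M_{Z'}\Sigma/24\pi$, where

$$
\Sigma=32\beta_N^3+3(1+3s_\beta^2)^2+6\big(q_{u_L}^2+q_{u_R}^2+q_{d_L}^2+q_{d_R}^2\big)+6(c_V^2+c_A^2)\tag{5}
$$

and $\beta_N^2=1-4M_N^2/M_{Z'}^2$. The decay is prompt for all couplings considered here. The branching ratios we need are

$$
{\cal B}_{NN}=\frac{32\beta_N^3}{\Sigma},\qquad{\cal B}_{\rm inv}={\cal B}_{NN}+\frac{3(1+3s_\beta^2)^2}{\Sigma},\qquad{\cal B}_{\mu\mu}=\frac{2(c_V^2+c_A^2)}{\Sigma}.\tag{6}
$$

Here ${\cal B}_{NN}$ is summed over $N_1$ and $N_2$, and the RHNs count as invisible at $B$ factories.

### C. Flavor changing $Z'$ production

On the quarks and doublets, $X$ is the sum of $B-L$, $x_HY$ and an extra charge 3 carried by $H_2$. The first two parts give no longitudinal enhancement. The third is the two-doublet model of Ref. [10], with its coupling replaced by $3g_X$. Eqs. (19) and (20) of that reference, which agree with Ref. [11], give ${\cal L}\supset g_{bs}\,\bar s\gamma^\mu P_Lb\,Z'_\mu+{\rm H.c.}$ with

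$$
|g_{bs}|=3g_Xs_\beta^2\,|V_{ts}V_{tb}|\,\frac{m_t^2}{16\pi^2v^2}\,|G(a,b)|,\tag{7}
$$

$$
G=2+\frac{b}{b-a}-\frac{3}{a-1}+\frac{3(b-2a+1)\ln a}{(b-1)(a-1)^2}+\frac{b(b^2-7b+6a)}{(b-1)(b-a)^2}\ln\frac ab,\tag{8}
$$

where $a=m_t^2/M_W^2$ and $b=M_{H^\pm}^2/M_W^2$. We omit a term of relative order $s_\beta^2m_t^2/M_{H^\pm}^2$ [11] and penguin terms of relative order $M_{Z'}^2/(v^2s_\beta^2)$.

For $m_t=163$ GeV, $|V_{ts}V_{tb}|=0.041$ and $M_{H^\pm}=5$ TeV, we find $G=-4.38$ and

$$
|g_{bs}|=1.50\times10^{-3}\,g_Xs_\beta^2.\tag{9}
$$

This channel is absent in the one-doublet $U(1)_X$ model, to which our results do not apply.

Summing the squared helicity amplitudes for $h=K,K^*$ gives

$$
{\cal B}_h\equiv{\rm BR}(B\to hZ')=\frac{\tau_B|g_{bs}|^2}{64\pi m_B^3}\,I_h,\tag{10}
$$

$$
I_K=\frac{\lambda_K^{3/2}f_+^2}{M_{Z'}^2},\qquad I_{K^*}=\lambda_{K^*}^{1/2}\left[2m_+^2A_1^2+\frac{2\lambda_{K^*}V^2}{m_+^2}+\frac{64m_B^2m_{K^*}^2A_{12}^2}{M_{Z'}^2}\right].\tag{11}
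$$

Here $m_+=m_B+m_{K^*}$ and $\lambda_h=[(m_B+m_h)^2-M_{Z'}^2][(m_B-m_h)^2-M_{Z'}^2]$. We use $m_B=5.28$ GeV, $m_K=0.494$ GeV, $m_{K^*}=0.892$ GeV and $\tau_B=1.58$ ps. Other hadronic final states would add to the signal and are dropped.

**Table II.** Rounded form factors at $q^2=M_{Z'}^2$, based on Refs. [15, 16], and the resulting $I_h$.

| $M_{Z'}$ [GeV] | $f_+$ | $V$ | $A_1$ | $A_{12}$ | $I_K$ [GeV$^4$] | $I_{K^*}$ [GeV$^4$] |
|---|---|---|---|---|---|---|
| 3.3 | 0.68 | 0.79 | 0.41 | 0.34 | 188 | 533 |
| 4.0 | 1.06 | 1.28 | 0.51 | 0.39 | 92 | 335 |
| 4.2 | 1.26 | 1.56 | 0.56 | 0.41 | 68 | 239 |

### D. RHN decay width

Following Ref. [4], we let the degenerate states $N_1$ and $N_2$ mix with $\nu_e$ and $\nu_\mu$, respectively, with a common strength $|V_{\ell N}|^2$. Above 1 GeV their visible width can be computed with quarks [17]. Including charge conjugate modes,

$$
\Gamma_{\rm vis}=\kappa\,|V_{\ell N}|^2\,\frac{G_F^2M_N^5}{96\pi^3}.\tag{12}
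$$

For massless final states, the contributions to $\kappa$ are 1 from $e\mu\nu$, 0.70 from $\nu ee$ and $\nu\mu\mu$, 3 from $\ell q\bar q'$, and 1.56 from $\nu q\bar q$. Their sum is 6.26. Final-state masses lower this value and QCD corrections raise it. We adopt $\kappa=6$, for which

$$
\Gamma_{\rm vis}=1.39\times10^3\,|V_{\ell N}|^2\,(M_N/{\rm GeV})^5\ {\rm m}^{-1}.\tag{13}
$$

Exchange of the $Z'$ changes the neutral current amplitudes by at most a few percent and is neglected.

## III. Long-lived particle search at FASER2

We use the configuration of Ref. [4]:

$$
L=620~{\rm m},\quad\Delta=10~{\rm m},\quad R=1~{\rm m},\quad{\cal L}=3~{\rm ab}^{-1}.\tag{14}
$$

An RHN is accepted if its angle is below $\alpha=R/(L+\Delta)$ and its momentum is above $p_0=100$ GeV. We also keep the assumptions of full efficiency and negligible background. Our treatment is semi-analytic, in the spirit of Refs. [18, 19].

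### A. Forward $B$ meson spectrum

Let $p$ be the longitudinal momentum of the $B$ meson and $\mathbf u=\mathbf p_T/m_B$. We describe the sum of $B$ and $\bar B$ production in one hemisphere by

$$
d\sigma_B=\sigma_0\,e^{-p/p_s}\,\frac{dp}{p}\,\rho(\mathbf u)\,d^2u,\qquad\rho(\mathbf u)=\frac{3}{2\pi}(1+u^2)^{-5/2},\tag{15}
$$

with $\sigma_0=80~\mu$b and $p_s=550$ GeV. The mean transverse momentum is $m_B$. Eq. (15) is a parametrization, chosen to lie below the following three published values.

1. LHCb measures $\sigma(B^\pm)=86.6~\mu$b for $2<y<4.5$ at 13 TeV [20]. By isospin this corresponds to $173~\mu$b for charged and neutral mesons together. Eq. (15) gives $3\sigma_0\int_2^{4.5}E_4(m_B\sinh y/p_s)\,dy\simeq160~\mu$b, where $E_4$ is the exponential integral.

2. Ref. [19] takes $2.4\times10^{15}$ $B$ mesons, from the upper edge of the FONLL prediction. For a daughter nearly at rest in the $B$ frame, it finds an acceptance of $7.5\times10^{-3}$ within $\alpha'=2.1$ mrad, or $1.8\times10^{13}$ particles. Since $\rho\le\rho(0)$, Eq. (15) gives at most $\frac32{\cal L}\sigma_0(\alpha'p_s/m_B)^2=1.7\times10^{13}$.

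3. For a nearly massless daughter, Ref. [19] finds an acceptance of $2.8\times10^{-3}$, or $6.7\times10^{12}$ particles. In our spectrum the on-axis density of such daughters, relative to that of their parents, is $\int_0^\infty du^2(1+u^2)^{-9/2}=2/7$. The density is largest on axis, so we predict at most $4.9\times10^{12}$.

### B. RHN flux

A long-lived RHN decays in the detector with a probability proportional to $M_N/p_N$. The quantity we need is therefore

$$
F={\cal L}\int d\sigma_B\,\Big\langle\frac{M_N}{p_N}\,\Theta(\alpha-\theta_N)\,\Theta(p_N-p_0)\Big\rangle,\tag{16}
$$

where the average is over the decay chain and over the two RHNs. We now bound $F$ from below, working in the usual limit of small angles and large boosts.

Consider first an RHN with a fixed Lorentz factor $\gamma_*$ in the $B$ rest frame. Since the $B$ has spin zero, the RHN direction is isotropic in that frame. Its four-velocity $U_N$ thus has the normalized invariant distribution

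$$
\frac{\delta(U_N\cdot U_B-\gamma_*)}{4\pi\sqrt{\gamma_*^2-1}}\,\sinh^2y_N\,dy_N\,d\Omega,\qquad\sinh y_N=\frac{p_N}{M_N}.\tag{17}
$$

Fix a direction at angle $\boldsymbol\theta$ to the beam, and put $\gamma=p/m_B$. Relative to this direction, the $B$ has transverse four-velocity $\mathbf w=\mathbf u-\gamma\boldsymbol\theta$. Its rapidity $y$ satisfies $t\sinh y=\gamma$, where $t=\sqrt{1+w^2}$.

For an RHN moving along this direction, $U_N\cdot U_B=t\cosh(y_N-y)$. When $t<\gamma_*$, the delta function has two roots $y_N=y\pm\eta$, with $\cosh\eta=\gamma_*/t$. Each has Jacobian $(\gamma_*^2-t^2)^{-1/2}$ and gives $p_N/M_N=\gamma e^{\pm\eta}/t$. The weighted flux per $B$ meson and per unit solid angle is then

$$
\sum_\pm\frac{\gamma\,e^{\pm\eta}\;\Theta(p-p_\pm)}{4\pi t\sqrt{\gamma_*^2-1}\sqrt{\gamma_*^2-t^2}},\qquad p_\pm=p_0\,\frac{m_B}{M_N}\,t\,e^{\mp\eta}.\tag{18}
$$

Next we average over the disc $|\boldsymbol\theta|<\alpha$ at fixed $\mathbf w$. The mean of $1+|\mathbf w+\gamma\boldsymbol\theta|^2$ is $t^2+\gamma^2\alpha^2/2$. Convexity of $x^{-5/2}$, together with $t\ge1$, gives

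$$
\langle\rho(\mathbf w+\gamma\boldsymbol\theta)\rangle\ge\frac{3}{2\pi}\Big(t^2+\frac{\gamma^2\alpha^2}{2}\Big)^{-5/2}\ge\frac{3}{2\pi t^5}\Big(1-\frac54\gamma^2\alpha^2\Big).\tag{19}
$$

The factor $\gamma$ in Eq. (18) cancels the $1/p$ in Eq. (15). Extending the negative term of the momentum integral down to $p=0$, we have

$$
\int_{p_\pm}^\infty dp\,e^{-p/p_s}\Big(1-\frac54\gamma^2\alpha^2\Big)\ge p_s\big(e^{-p_\pm/p_s}-\delta\big),\qquad\delta=\frac52\Big(\frac{\alpha p_s}{m_B}\Big)^2=0.068.\tag{20}
$$

Using $d^2w=2\pi t\,dt$ and multiplying by the solid angle $\pi\alpha^2$, we obtain

$$
F(\gamma_*)\ge\frac{F_0}{2\sqrt{\gamma_*^2-1}}\int_1^{\gamma_*}\frac{dt}{t^5\sqrt{\gamma_*^2-t^2}}\sum_\pm e^{\pm\eta}\big(e^{-p_\pm/p_s}-\delta\big),\tag{21}
$$

$$
F_0=\frac32{\cal L}\sigma_0\,\alpha^2\frac{p_s}{m_B}=9.45\times10^{10}.\tag{22}
$$

Without the last bracket, the right-hand side of Eq. (21) is $F_0W(\gamma_*)$. To evaluate it, we use $\sum_\pm e^{\pm\eta}=2\gamma_*/t$ and substitute $t=\gamma_*\cos\phi$:

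$$
W(\gamma_*)=\frac{1}{\gamma_*^5\sqrt{\gamma_*^2-1}}\int_0^{\arccos(1/\gamma_*)}\sec^6\phi\,d\phi=\frac1{5\gamma_*}+\frac{4}{15\gamma_*^3}+\frac{8}{15\gamma_*^5}.\tag{23}
$$

With the same positive weight, the mean of $te^{\mp\eta}$ is

$$
\frac{\int\sec^4\phi\,d\phi}{\int\sec^6\phi\,d\phi}\;\gamma_*=\frac{5\gamma_*(\gamma_*^2+2)}{3\gamma_*^4+4\gamma_*^2+8}<1.04,\tag{24}
$$

the maximum being 1.033 near $\gamma_*=1.2$. By Jensen's inequality, the mean of $e^{-p_\pm/p_s}$ is at least $\exp[-1.04\,p_0m_B/(p_sM_N)]$. This exceeds $\exp(-1~{\rm GeV}/M_N)$ and does not depend on $\gamma_*$.

It remains to average over $\gamma_*$. In every decay the Lorentz factors of the two RHNs satisfy $\gamma_1+\gamma_2=E_{Z'}/M_N$, where $E_{Z'}$ is the $Z'$ energy in the $B$ frame. This energy is largest when the recoiling hadron is a kaon. Since $W$ is convex and decreasing,

$$
\frac{W(\gamma_1)+W(\gamma_2)}2\ge W(\bar\gamma),\qquad\bar\gamma=\frac{m_B^2+M_{Z'}^2-m_K^2}{4m_BM_N}.\tag{25}
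$$

The inequality holds event by event, so the $Z'$ polarization is irrelevant. For the masses considered here we conclude that

$$
F\ge F_{\min}=F_0\,W(\bar\gamma)\,\big(e^{-1\,{\rm GeV}/M_N}-\delta\big).\tag{26}
$$

### C. Number of events

For a laboratory decay length $d$, the probability to decay in the detector is $e^{-L/d}-e^{-(L+\Delta)/d}$, which is at least $(\Delta/d)e^{-(L+\Delta)/d}$. Accepted RHNs have $d\ge p_0/(M_N\Gamma_N)$, where $\Gamma_N$ is the total width. Hence

$$
N_S\ge2\,({\cal B}_K+{\cal B}_{K^*})\,{\cal B}_{NN}\,\Delta\,\Gamma_{\rm vis}\,F_{\min}\,\exp\Big[-\frac{(L+\Delta)M_N\Gamma_N}{p_0}\Big].\tag{27}
$$

For $M_N\le1.9$ GeV, the exponent is smaller in magnitude than $6\times10^5|V_{\ell N}|^2$. It is negligible at the lower edge of the sensitivity, where $N_S=3$ gives

$$
|V_{\ell N}|^2_{\min}=\frac{1.08\times10^{-4}}{({\cal B}_K+{\cal B}_{K^*})\,{\cal B}_{NN}\,F_{\min}}\Big(\frac{\rm GeV}{M_N}\Big)^5.\tag{28}
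$$

## IV. Results and discussion

### A. Existing limits

The decays that produce the signal also give a dimuon peak and missing energy in $B\to K^{(*)}$ transitions. We impose

$$
{\cal B}_K{\cal B}_{\mu\mu}\le10^{-9},\qquad{\cal B}_{K^*}{\cal B}_{\mu\mu}\le3\times10^{-9},\tag{29}
$$

$$
{\cal B}_K{\cal B}_{\rm inv}\le3\times10^{-6},\qquad{\cal B}_{K^*}{\cal B}_{\rm inv}\le10^{-5}.\tag{30}
$$

Eq. (29) represents the LHCb limits on prompt dimuon resonances [21]. The $K^*$ value is the one extracted in Ref. [22] at lower masses.

The first ceiling in Eq. (30) is below the SM rate for $B^+\to K^+\nu\bar\nu$. It is also well below the value $2.3\times10^{-5}$ measured by Belle II [23], whose two-body sensitivity degrades above 3.5 GeV [24]. A dedicated Belle search is reported in Ref. [25]. The second ceiling is below the Belle limit of $1.8\times10^{-5}$ on $B^0\to K^{*0}\nu\bar\nu$ [26].

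These ceilings are mass-independent working values, and we have not matched them to the experimental curves point by point. If a limit at a given mass is tighter by a factor $k$, lowering $g_X$ restores agreement and weakens the reach by at most $k$.

### B. Projected sensitivities

We consider two sets of parameters, both with $M_{H^\pm}=5$ TeV.

- **Set A** is a benchmark of Ref. [4]: $g_X=10^{-4}$, $x_H=-1.2$ and $M_N=M_{Z'}/3$.
- **Set B** has $g_X=1.2\times10^{-3}$, $x_H=-1.28$ and $M_N=0.45M_{Z'}$.

Table III follows from Eqs. (6), (10), (26) and (28). Every row satisfies Eqs. (29) and (30).

**Table III.** Branching ratios, flux and FASER2 reach. Masses are in GeV.

| Set | $M_{Z'}$ | $M_N$ | $s_\beta^2$ | $10^6{\cal B}_K$ | $10^6{\cal B}_{K^*}$ | ${\cal B}_{NN}$ | ${\cal B}_{\rm inv}$ | $10^4{\cal B}_{\mu\mu}$ | $10^{-10}F_{\min}$ | $\lvert V_{\ell N}\rvert^2_{\min}$ |
|---|---|---|---|---|---|---|---|---|---|---|
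| A | 3.3 | 1.10 | 0.050 | 0.85 | 2.4 | 0.54 | 0.70 | 7.5 | 0.70 | $5.4\times10^{-9}$ |
| A | 4.0 | 1.33 | 0.060 | 0.60 | 2.2 | 0.53 | 0.70 | 9.2 | 1.0 | $1.7\times10^{-9}$ |
| A | 4.2 | 1.40 | 0.070 | 0.60 | 2.1 | 0.52 | 0.69 | 11 | 1.1 | $1.3\times10^{-9}$ |
| B | 3.3 | 1.49 | 0.011 | 6.0 | 17 | 0.21 | 0.46 | 0.45 | 2.1 | $1.5\times10^{-10}$ |
| B | 4.0 | 1.80 | 0.015 | 5.4 | 20 | 0.21 | 0.46 | 0.80 | 3.0 | $3.7\times10^{-11}$ |
| B | 4.2 | 1.89 | 0.018 | 5.7 | 20 | 0.20 | 0.46 | 1.1 | 3.2 | $2.7\times10^{-11}$ |

As an example, the last row has $|g_{bs}|=3.23\times10^{-8}$, $\Sigma=13.0$, $\bar\gamma=1.134$ and $W(\bar\gamma)=0.643$. The bracket in Eq. (26) equals 0.521, so $F_{\min}=3.17\times10^{10}$ and $N_S\ge1.1\times10^{11}|V_{\ell N}|^2$. Three events are obtained at

$$
|V_{\ell N}|^2=2.7\times10^{-11},\qquad|V_{\ell N}|^2M_N=0.05~{\rm eV}.\tag{31}
$$

This point is on the seesaw line and is more than two orders of magnitude below the best value of Ref. [4]. Set A improves on the value $10^{-7}$ quoted there for the same $g_X$, $x_H$ and mass ratio by a factor between about 20 and 75. In every row, Eq. (27) stays above three events from $|V_{\ell N}|^2_{\min}$ up to at least $10^{-5}$, so no gap is left below the existing bounds.

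The larger coupling of set B is possible because the $Z'$ barely couples to charged leptons. Its electron coupling is at most $3.3\times10^{-5}$, about ten times below the BaBar limit on an invisible vector [27]. Dilepton searches are further suppressed by ${\cal B}_{\mu\mu}\lesssim10^{-4}$.

The neutrino-quark couplings shift by $g_X^2q_\nu q_q/[2\sqrt2G_F(M_{Z'}^2+Q^2)]$. For $Q^2=20~{\rm GeV}^2$ this changes $g_L^2$ by about $10^{-3}$, compared with a NuTeV uncertainty of $1.4\times10^{-3}$ [28]. For this reason we do not take $g_X$ any larger.

The required scalar parameters are moderate. In the last row, $M_{Z'}/g_X=3.5$ TeV is obtained with $v_3=1$ TeV and the other singlet VEVs near 130 GeV. This gives $|\mu|\simeq4.7~{\rm TeV}\lesssim M_{H^\pm}$.

### C. Dependence on $x_H$

The reach for other charges can be written in closed form, because $\Sigma$ cancels in the ratios of Eq. (6). The $K^*$ ceilings imply

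$$
{\cal B}_{K^*}{\cal B}_{NN}\le\min\left\{\frac{10^{-5}\times32\beta_N^3}{32\beta_N^3+3(1+3s_\beta^2)^2},\ \frac{3\times10^{-9}\times16\beta_N^3}{c_V^2+c_A^2}\right\}.\tag{32}
$$

At $M_{Z'}=4.2$ GeV we have ${\cal B}_{K^*}/{\cal B}_K=3.5$, so these are slightly stronger than the $K$ ceilings. We take $M_N=1.89$ GeV and raise $g_Xs_\beta^2$ until Eq. (32) is saturated. For $s_\beta^2\lesssim0.02$, Eq. (28) then becomes

$$
|V_{\ell N}|^2_{\min}\simeq\max\Big\{2.5\times10^{-11},\ \ 2.8\times10^{-8}\,(c_V^2+c_A^2)\Big\}.\tag{33}
$$

For $x_H=-2$, $0$ and $2$ this gives $9\times10^{-9}$, $3\times10^{-8}$ and $2\times10^{-7}$, respectively. All three are attained with $g_X=10^{-4}$. They lie above $M_N=1.8$ GeV, where the new coverage found in Ref. [4] ends.

The reach is better than $10^{-8}$ throughout $-2\lesssim x_H\lesssim-0.5$. Reaching the seesaw line is more restrictive, and requires $x_H$ to lie within about 0.02 of the zero of $c_V$. Kinetic mixing with hypercharge shifts the position of this zero but does not remove it.

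### D. Uncertainties

Eq. (26) is a lower bound only for the spectrum in Eq. (15). That spectrum interpolates between LHCb data and a forward QCD prediction, and is our main source of uncertainty. The dependence on the forward prediction is mild: $F_0\propto\sigma_0p_s$, whereas the number of mesons in a narrow cone scales as $\sigma_0p_s^2$. Including the form factors and $\kappa$, we estimate an overall uncertainty of a factor of two.

Higher-order corrections to Eq. (7) change the value of $g_Xs_\beta^2$ needed for a given branching ratio. They do not affect Eqs. (28) and (33).

If only one RHN has appreciable mixing, the signal is halved. Equal mixing with all three flavors, at fixed total mixing, reduces it by about one quarter. A similar reduction applies to the smaller $2.6\times1~{\rm m}^2$ aperture used in Ref. [6]. We have left out other $b$ hadron decay modes, bremsstrahlung and Drell–Yan production, all of which increase the signal.

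## V. Conclusions

In the alternative $U(1)_X$ model, the doublet that generates the Dirac neutrino masses also induces $B\to K^{(*)}Z'$. Once the Nambu–Goldstone modes are made massive and this doublet carries a few percent of $v^2$, the decay becomes an efficient source of forward RHN pairs. We derived an analytic lower bound on the corresponding FASER2 signal for a calibrated $B$ spectrum.

For $g_X=10^{-4}$, $x_H=-1.2$ and $M_N=M_{Z'}/3$, the projected reach is $|V_{\ell N}|^2=(1\text{–}5)\times10^{-9}$, compared with about $10^{-7}$ from light mesons and bremsstrahlung. For $x_H\simeq-1.28$ and $g_X\simeq10^{-3}$ it is $3\times10^{-11}$ at $M_N\simeq1.9$ GeV, which is the seesaw value within the stated uncertainty. The same parameters predict a narrow missing-mass peak near 4.2 GeV in $B\to K^*+$invisible, with a branching ratio close to $10^{-5}$. Belle II can therefore test this scenario independently.
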